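\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}

\title{The approximability of star and box discrepancy\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giannopoulos, Knauer, Wahlstr\"om, and Werner proved that the star discrepancy and the box discrepancy of $n$ points in $[0,1)^d$ are W[1]-hard to compute with respect to $d$. They asked whether these quantities can be approximated, either in polynomial time or in fixed-parameter time.

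We show that the threshold for polynomial-time approximation is $\sqrt n$. For every $\eps>0$, a factor of $O(n^{1/2+\eps})$ can be achieved. A factor of $n^{1/2-\eps}$ cannot, unless W[1] has randomized fixed-parameter algorithms and NP has randomized quasi-polynomial algorithms.

In terms of the dimension, we give a polynomial-time $(1+\eps)^d$-approximation. The factor cannot be lowered to $2^{d^{1-\eps}}$ unless \textsc{3-Sat} can be solved in time $2^{N^{1-\Omega(1)}}$. We also show that approximation within $2^{(\log n)^{1-\eps}}$ is NP-hard under randomized reductions.
\end{abstract}

\section{Introduction}

The star discrepancy of a point set governs the error of quasi-Monte Carlo integration with these points, see~\cite{Nie92}. To compare two point sets, or to certify one that was produced at random, one therefore wants to evaluate it. Often the order of magnitude would be enough.

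Exact evaluation is intractable in high dimension. \cite{GSW09} showed that it is NP-hard, and~\cite{GKWW12} showed that it is W[1]-hard with respect to the dimension, for the box discrepancy as well. The reductions of~\cite{GKWW12} produce point sets whose discrepancy is very close to $1$ for both positive and negative instances, so they say almost nothing about approximation. That paper closes by asking about approximability, in the classical and in the parameterized setting.

Here we strengthen the hardness of exact computation to hardness of approximation, and we give algorithms which show that the resulting exponent is optimal.

\subsection{Complexity assumptions.}

An algorithm runs in \emph{fpt time} with respect to a parameter $k$ if its running time is a computable function of $k$ times a polynomial in the input size. The class W[1] is believed to contain problems with no such algorithm, not even a randomized one; see~\cite{FG06}. We write BPQP for the class of problems with bounded-error randomized algorithms that run in quasi-polynomial time $2^{(\log N)^{O(1)}}$.

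A \emph{constraint system} consists of variables over a finite alphabet and a list of constraints, each given by a table. Its \emph{value} is the largest fraction of the constraints that one assignment satisfies. The \emph{Parameterized Inapproximability Hypothesis} (PIH), in the weak form that we need, says that for some $\gamma>0$ no fpt algorithm distinguishes value $1$ from value at most $1-\gamma$. Here each constraint involves two variables, and the parameter is the number of variables~\cite{LRSZ20}.

The running time bounds of~\cite{GKWW12} assume the Exponential Time Hypothesis. Recent preprints announce that this hypothesis is false (see~\cite{HLLO26,MIT26}), and we do not use it.

\subsection{Discrepancy.}

A \emph{box} is a product of intervals $[a_i,b_i)$ with $0\le a_i\le b_i\le1$. It is a \emph{star} if all $a_i$ are $0$. Let $\calB$ be the set of boxes and $\calB_0$ the set of stars.

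\begin{definition}
For a probability measure $\mu$ on $[0,1)^d$ and $\calR\in\{\calB_0,\calB\}$, let
\[ \Delta_\mu(B):=\mu(B)-\vol(B),\qquad D_\calR(\mu):=\sup_{B\in\calR}|\Delta_\mu(B)|. \]
We identify a set $P$ of $n\ge2$ points with the uniform measure on it. Then $D_{\calB_0}(P)$ is the \emph{star discrepancy} and $D_\calB(P)$ is the \emph{box discrepancy} of $P$.
\end{definition}

We extend $\Delta_\mu$ linearly to functions. Note that $D_{\calB_0}\le D_\calB\le 1$. An algorithm \emph{approximates $D_\calR$ within $\rho$} if, given $P$ with rational coordinates, it returns a number $v$ with $v\le D_\calR(P)\le\rho v$. Logarithms are binary unless a base is shown.

\subsection{Our results.}

The following promise problem asks to tell a badly distributed point set from one that is about as good as a random set.

\begin{definition} ($\eps$-\textsc{Gap-Discrepancy})
Given $n$ points $P$ in dimension $d\le n^\eps$, decide whether $D_{\calB_0}(P)\ge n^{-\eps}$ or $D_\calB(P)\le n^{-1/2+\eps}$.
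\end{definition}

Approximating either discrepancy within $O(n^{1/2-3\eps})$ solves this problem. Thus our main theorem identifies $1/2$ as the optimal exponent.

\begin{theorem}\label{Thm:Main}
Let $0<\eps<1/4$.
\begin{enumerate}
\item[(a)] Both discrepancies can be approximated within $O(n^{1/2+\eps})$ in deterministic polynomial time.
\item[(b)] If $\eps$-\textsc{Gap-Discrepancy} has a randomized polynomial-time algorithm, then every problem in W[1] has a randomized fpt algorithm.
\item[(c)] If $\eps$-\textsc{Gap-Discrepancy} has a randomized quasi-polynomial algorithm, then $\mathrm{NP}\subseteq\mathrm{BPQP}$.
\end{enumerate}
\end{theorem}

In low dimension one can do much better, with a factor that does not depend on $n$. In this sense, the parameterized question of~\cite{GKWW12} has a positive answer.

\begin{theorem}\label{Thm:Algorithm}
For every integer $s\ge1$, both discrepancies can be approximated within $(100s)^{d/s}$, in time $n^{O(s)}$ times a polynomial in the input size. In particular, for every $\eps>0$ they can be approximated within $(1+\eps)^d$ in polynomial time.
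\end{theorem}

Our last theorem collects the consequences of one further reduction.

\begin{theorem}\label{Thm:Further}
The following holds for each of the two discrepancies and all $0<\eps<1$.
\begin{enumerate}
\item[(a)] Approximation within $2^{(\log n)^{1-\eps}}$ is NP-hard under randomized reductions.
\item[(b)] Approximation within $2^{d^{1-\eps}}$ in time $2^{\poly(d)}$ times a polynomial is impossible, unless \textsc{3-Sat} on formulas of size $N$ can be solved in time $2^{N^{1-\eps'}}$ for some $\eps'>0$.
\item[(c)] Approximation within $1+d^{-2}$ is W[1]-hard with respect to $d$.
\item[(d)] Under PIH, no constant factor can be achieved in fpt time with respect to $d$.
\end{enumerate}
\end{theorem}

The assumption in (b) is of the kind proposed in~\cite{MIT26} as a replacement for the Exponential Time Hypothesis. The algorithms are given in Section~\ref{Sec:Algorithms}. Sections~\ref{Sec:Codes} and~\ref{Sec:Curves} prove parts (b) and (c) of Theorem~\ref{Thm:Main}, and Section~\ref{Sec:Constraints} proves Theorem~\ref{Thm:Further}.

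\subsection{Related work.}

The star discrepancy can be computed exactly in time $O(n^{1+d/2})$~\cite{DEM96}. The algorithm of~\cite{Thi01} has an additive guarantee and takes time exponential in $d$, and the heuristic of~\cite{GWW12} has no guarantee; \cite{DGW14} is a survey. The largest empty star is very hard to approximate~\cite{GKWW12}, but this does not carry over to the discrepancy. We know of no earlier result that excludes any constant factor, and of no earlier polynomial-time algorithm whose factor depends only on $d$.

A lower bound that holds for all point sets is a trivial approximation algorithm. The bound $\Omega(\min\{1,d/n\})$ of~\cite{Hin04} thus gives the factor $O(1+n/d)$. Recently,~\cite{Dic26} proved a bound by a Gram matrix argument that gives the factor $n^{1/2+\eps}$ when $d\ge n^{\Omega(1)}$. Our Lemma~\ref{Lemma:Gram} is a version of his argument, and Theorem~\ref{Thm:Algorithm} covers the dimensions that it does not reach. The digit expansion behind Theorem~\ref{Thm:Algorithm} is adapted from the classical discrepancy bounds for nets~\cite{Nie92}.

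Lemma~\ref{Lemma:Independent} is due to~\cite{EGL98}. Section~\ref{Sec:Curves} follows the plan of the quasi-random PCP of~\cite{Kho06}, which was adapted in~\cite{KS16,HS26}. That plan leads from the minimum distance of a code to homogeneous constraints on a polynomial, and then uses low-degree tests and Fourier analysis. Khot's verifier has a constant number of queries, constant error, and subexponential size. We need an error smaller than any fixed inverse power of the proof length, and we obtain it with quasi-polynomial size. We also use the sum-check identities of~\cite{LFKN92} and the random curves of~\cite{BF90}.

\section{The Approximation Algorithms}\label{Sec:Algorithms}

\subsection{The idea.}

We write the sides of a box in a large base $q$ and expand the box digit by digit. A term that uses many digits lies in a few tiny cells, and we do not expand it further. This leaves few terms, and each of them is controlled by boxes from a fixed list of polynomial size. If $d$ is much larger than $\log n$, the list becomes too long. But then every point set has discrepancy almost $n^{-1/2}$.

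\subsection{Test boxes.}

Fix $\calR\in\{\calB_0,\calB\}$ and integers $q\ge2$, $L\ge1$ with $q^L\ge2n$. Call $B\in\calR$ a \emph{test box} if there are integers $e_1,\dots,e_d\ge0$ with $\sum e_i\le L$ such that both endpoints of the $i$-th side are multiples of $q^{-e_i-1}$. Let $v$ be the maximum of $|\Delta_P|$ over all test boxes.

\begin{lemma}\label{Lemma:TestBoxes}
We have $v\le D_\calR(P)\le 3\cdot4^L\binom{d+L}{L}\,v$.
\end{lemma}
\begin{proof}
A \emph{cell} is a product of intervals $[j_iq^{-e_i},(j_i+1)q^{-e_i})$ with integers $j_i$ and $\sum e_i=L$. At most $L$ of its sides differ from $[0,1)$, so it is a signed sum of at most $2^L$ test boxes. Hence $|\Delta_P(C)|\le2^Lv$ for every cell $C$. A cell that contains a point has $\Delta_P(C)\ge1/n-q^{-L}\ge q^{-L}$, and therefore $q^{-L}\le 2^Lv$. It follows that every cell satisfies
\begin{equation}\label{Eq:Cell}
P(C)+\vol(C)\le 2q^{-L}+|\Delta_P(C)|\le3\cdot2^Lv.
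\end{equation}

Let $B=\prod I_i\in\calR$. Obtain $I_i^e$ from $I_i$ by rounding both endpoints down to multiples of $q^{-e}$. Put $\varphi_{i,0}=\one_{I_i^1}$, and for $e\ge1$ put
\[ \varphi_{i,e}=\one_{I_i^{e+1}}-\one_{I_i^e},\qquad \rho_{i,e}=\one_{I_i}-\one_{I_i^e}. \]
For $e\ge1$ these two functions are bounded by $1$ in absolute value. They vanish outside two intervals of the form $[jq^{-e},(j+1)q^{-e})$, one for each endpoint of $I_i$. Moreover,
\[ \one_{I_i}=\varphi_{i,0}+\dots+\varphi_{i,e-1}+\rho_{i,e}. \]

We expand $\one_B$ one coordinate at a time. In a term that starts with $\varphi_{1,e_1}\cdots\varphi_{j-1,e_{j-1}}$, we apply this identity to coordinate $j$ with $e=L-e_1-\dots-e_{j-1}$. A term that receives a factor $\rho$ is left as it is. In the end there is one term for each of the $\binom{d+L}{L}$ vectors $(e_1,\dots,e_d)$ with sum at most $L$.

If the sum is less than $L$, the term is $\prod_i\varphi_{i,e_i}$. This is a signed sum of at most $2^L$ test boxes, so it contributes at most $2^Lv$ to $|\Delta_P(B)|$. If the sum is $L$ and $e_j$ is the last nonzero entry, the term is
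\[ \prod_{i<j}\varphi_{i,e_i}\cdot\rho_{j,e_j}\cdot\prod_{i>j}\one_{I_i}. \]
It is bounded by $1$ and supported on at most $2^L$ cells. By~\eqref{Eq:Cell}, it contributes at most $3\cdot4^Lv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Algorithm}]
If $d<s$, we compute the discrepancy exactly in time $n^{O(d)}$. If $d>s\log(4n)$, the required factor exceeds $4n$, and we return $1/(4n)$. This is a valid lower bound: a slab of width $1/(2n)$ that contains a point has $\Delta_P\ge1/(2n)$, and it is the difference of two stars.

Otherwise let $L=\lfloor d/s\rfloor$ and $q=\lceil(2n)^{1/L}\rceil$, and return $v$. As $d/L\le2s$, the factor in Lemma~\ref{Lemma:TestBoxes} is at most $(12e(2s+1))^L\le(100s)^{d/s}$. The number of test boxes is at most $16^dq^{4d}\le2^{8d}(2n)^{8s}=n^{O(s)}$.
\end{proof}

\subsection{Large dimension.}

For $S\subseteq[d]$, let $\chi_S(p)=\prod_{i\in S}(2\cdot\one[p_i<1/2]-1)$. Multiplying out writes $\chi_S$ as a combination of stars with side lengths in $\{1/2,1\}$. The absolute values of the coefficients sum to $3^{|S|}$. If $S\ne\emptyset$, the integral of $\chi_S$ is $0$.

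\begin{lemma}\label{Lemma:Gram}
If $\binom{d}{k}\ge2n$, then some star $B$ with side lengths in $\{1/2,1\}$ has $|\Delta_P(B)|\ge9^{-k}(2n)^{-1/2}$.
\end{lemma}
\begin{proof}
Consider the Gram matrix of the $M=\binom dk$ functions $\chi_S$, $|S|=k$, with respect to $P$. It has unit diagonal and rank at most $n$. Let $\beta$ be the largest absolute value of an off-diagonal entry. Cauchy--Schwarz, applied to the nonzero eigenvalues, gives $M^2\le n(M+M^2\beta^2)$. So $\beta^2\ge1/(2n)$. Each off-diagonal entry equals $\Delta_P(\chi_U)$ for a set $U$ with $0<|U|\le2k$, and the claim follows by multiplying out $\chi_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(a)]
Fix an integer $A$ with $A^\eps\ge9$ and let $k=\lceil\log_A(2n)\rceil$. If $d\ge Ak$, then $\binom dk\ge A^k\ge2n$. By Lemma~\ref{Lemma:Gram}, we may return a rational number of order $n^{-1/2-\eps}$. If $d<Ak$, then $d=O(\log n)$, and Theorem~\ref{Thm:Algorithm} with a large enough constant $s$ gives the factor $O(\sqrt n)$.
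\end{proof}

\section{Hardness from Short Codewords}\label{Sec:Codes}

\subsection{The idea.}

We take the leading bits of the points from the dual of a binary linear code. A short codeword is a parity of few leading bits that is constant on the points, and some star detects it. Without short codewords the coordinates are highly independent, and the points are as good as random ones.

\subsection{Preparations.}

It suffices to construct a measure, because of the following standard fact~\cite{VC71}. It holds since boxes have VC-dimension $2d$.

\begin{lemma}\label{Lemma:Sampling}
Let $P$ consist of $n$ independent samples from $\mu$. With probability at least $0.99$, we have $|P(B)-\mu(B)|=O(\sqrt{d\log n/n})$ for all $B\in\calB$ simultaneously.
\end{lemma}

Moving every coordinate by at most $\xi$ changes either discrepancy by at most $2d\xi$. So we may always assume that the points are distinct and have coordinates with $O(\log(dn))$ bits. All our measures can be sampled to this precision with negligible error.

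\begin{lemma}[\cite{EGL98}]\label{Lemma:Independent}
If any $K$ coordinates are independent and uniform under $\mu$, then $D_\calB(\mu)\le4\cdot2^{-K/4}$.
\end{lemma}
\begin{proof}
Let $B$ have side lengths $1-y_i$. Suppose first that $\sum y_i\le K/(2e)$. Apply inclusion--exclusion to the events that a coordinate misses its side. Both $\mu(B)$ and $\vol(B)$ lie between the truncations of order $K-1$ and $K$, which are the same for the two measures. These truncations differ by at most $(\sum y_i)^K/K!\le2^{-K}$.

Otherwise, keep a subset of the sides whose $y_i$ have a sum in $(K/(2e)-1,K/(2e)]$, and replace the other sides by $[0,1)$. The first case, applied to this larger box, shows that $\mu(B)$ and $\vol(B)$ are both at most $e^{1-K/(2e)}+2^{-K}\le4\cdot2^{-K/4}$.
\end{proof}

\subsection{The construction.}

For every constant $G$, the following problem is W[1]-hard with respect to $k$. Given a linear code $\calC\subseteq\F_2^N$, decide whether its minimum distance is at most $k$ or greater than $Gk$. This was shown by~\cite{BBE21} under randomized reductions; see~\cite{HLLO26} for deterministic ones.

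\begin{proof}[Proof of Theorem~\ref{Thm:Main}(b)]
Fix an even $G\ge8/\eps$. We may assume that $N$ is large. Repeat every coordinate of $\calC$ exactly $\rho=\lceil(\log N)/k\rceil$ times. This gives a code $\calC'$ of length $d=\rho N$. Put $k'=\rho k$ and $n=2^{Gk'/2}$. Since $\log N\le k'\le k+\log N$, we have
\[ d\le N^2\le n^{4/G}\qquad\text{and}\qquad n\le(2^kN)^{G/2}. \]
Let $\mu$ be the distribution of $(b+U)/2$, where $b\in\{0,1\}^d$ is a uniform word of the dual of $\calC'$, and $U$ is independent of $b$ and uniform in $[0,1)^d$.

Suppose that $\calC$ has distance at most $k$. Then $\calC'$ has a nonzero word whose support $S$ has size at most $k'$. We have $\chi_S=1$ on the support of $\mu$, so $\Delta_\mu(\chi_S)=1$. Hence $D_{\calB_0}(\mu)\ge3^{-k'}\ge n^{-4/G}$.

Suppose that $\calC$ has distance greater than $Gk$. Then any $Gk'$ bits of $b$ are independent and uniform, and Lemma~\ref{Lemma:Independent} gives $D_\calB(\mu)\le4n^{-1/2}$.

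By Lemma~\ref{Lemma:Sampling}, $n$ samples from $\mu$ form an instance of $\eps$-\textsc{Gap-Discrepancy} with the correct answer, with probability at least $0.99$. The reduction takes time $2^{O(k)}\poly(N)$.
\end{proof}

\section{Hardness from NP}\label{Sec:Curves}

\subsection{The idea.}

The star found in the previous section has only $O(\log n)$ nontrivial sides. Such a star can be found in quasi-polynomial time, so we need a different construction.

We divide the coordinates into $K$ blocks, each indexed by a set $\Omega$. A point encodes a tuple in $\Omega^K$, and a box becomes a product of $K$ arbitrary functions on $\Omega$. We need a distribution of tuples that looks uniform to all such products, unless a given code has a light word.

Our tuples are queries to a polynomial along random curves. A product can only distinguish them from uniform if it describes a nonzero polynomial on some curve. All curves pass through common points, which forces the product to be nonzero on the main curve too. A low-degree test then turns it into a global polynomial, and hence into a light codeword.

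\subsection{Preparations.}

By~\cite{AK14}, there is a $\gamma>0$ such that it is NP-hard to approximate the minimum distance of a binary linear code within $1+\gamma$, even if the relative distance is at least $\gamma$. Tensor products multiply relative distances. So for every constant $G\ge4$ there is an $\omega_0>0$ for which the following is NP-hard. Given a code $\calC$ and $\omega\in[\omega_0,1/G]$, decide whether the relative distance is at most $\omega$ (a \emph{positive} instance) or at least $G\omega$ (a \emph{negative} instance).

After padding with zero coordinates, we may index the coordinates by $H=\{0,1\}^m$. Write
\[ \calC=\Big\{\alpha\in\F_2^H \;\Big|\; \sum_{h\in H}A(s,h)\alpha(h)=0\text{ for all }s\in H\Big\}, \]
and let $\tilde A$ be the multilinear extension of $A$. All asymptotics in this section are for fixed $G$ and $m\to\infty$, and we assume that $m$ is large.

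We use the line-point test of~\cite{HKSS24}, which states the following for some absolute constant $\kappa\in(0,1/4]$. Let $1\ge\eps_1>\eps_0>(\ell/q)^{4\kappa}$. Suppose that $Y\colon\F_q^M\to\F_q$ has average agreement at least $\eps_1$ with the best polynomial of degree at most $\ell$ on a random line. Then $Y$ has agreement at least $\eps_1-\eps_0$ with a polynomial of total degree at most $\ell$ on $\F_q^M$.

Our parameters are
\begin{gather*}
q=2^{m^7},\qquad \ell=3m+1,\qquad r=m^2,\qquad M=r(m+1)+3m+1,\\
C=2m^4,\qquad \Lambda=\frac{\kappa C\log q}{4}=\Theta(m^{11}),\qquad t=\Big\lceil\frac{2\Lambda}{G\omega r}\Big\rceil=\Theta(m^9).
\end{gather*}
Let $\F=\F_q$. We will often use that $q^{-C/8}\le q^{-\kappa C/2}=2^{-2\Lambda}$. The line-point test has the following standard list form, in which $\calL(y)=\{\Phi(y)\mid\Phi\in\calL\}$.

\begin{lemma}\label{Lemma:List}
For every $Y\colon\F^M\to\F$ there is a set $\calL$ of at most $q^{1/3}$ polynomials of degree at most $\ell$ with the following property. For any univariate polynomials $R_{b,v}$ of degree at most $\ell$, and for uniform $b,v\in\F^M$ and $\nu\in\F$,
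\[ \Pr\big[R_{b,v}(\nu)=Y(b+\nu v)\notin\calL(b+\nu v)\big]\le q^{-\kappa}. \]
\end{lemma}
\begin{proof}
Let $\calL$ consist of the polynomials of degree at most $\ell$ that have agreement at least $\beta=q^{-\kappa}/4$ with $Y$. Two of them agree on at most an $\ell/q$ fraction of the points. If there were $L=\lceil2/\beta\rceil$ of them, inclusion--exclusion would give $1\ge L\beta-L^2\ell/q\ge 2-o(1)$. So $|\calL|\le q^{1/3}$.

Let $S=\{y\mid Y(y)\in\calL(y)\}$. Let $Y'$ be equal to $y_1^{\ell+1}$ on $S$ and to $Y$ elsewhere. If the claim fails, then $Y'$ has average agreement at least $3\beta$ on lines, because $v=0$ has probability only $q^{-M}$. So $Y'$ has agreement at least $2\beta$ with some $\Phi$ of degree at most $\ell$. The points of $S$ contribute at most $(\ell+1)/q\le\beta$ to this. Hence $\Phi$ agrees with $Y$ on a set of density at least $\beta$ outside $S$. But then $\Phi\in\calL$ and this set lies inside $S$, a contradiction.
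\end{proof}

\subsection{Encoding the code.}

We write a point of $\F^M$ as $(\beta,x^1,\dots,x^r,e,s,x)$, where $\beta\in\F^r$, $e=(e_0,\dots,e_m)$, and $x^j,s,x\in\F^m$. Let $\Phi$ be a polynomial on $\F^M$. Define $f(y)$ as its value at $\beta_1=1$, $x^1=y$, with all other variables zero. Define $S_i(s,x)$ as its value at $e_i=1$ and the given $s,x$, with all other variables zero. Let $x[i\leftarrow a]$ be $x$ with the $i$-th entry replaced by $a$. Consider the identities
\begin{align}
\Phi&=\textstyle\sum_{j=1}^r\beta_jf(x^j)+\sum_{i=0}^me_iS_i(s,x),\label{Eq:Shape}\\
f(x)&=(1-x_i)f(x[i\leftarrow0])+x_if(x[i\leftarrow1])&&(1\le i\le m),\label{Eq:Multilinear}\\
S_{i-1}(s,x)&=S_i(s,x[i\leftarrow0])+S_i(s,x[i\leftarrow1])&&(1\le i\le m),\label{Eq:Sum}\\
S_m(s,x)&=\tilde A(s,x)f(x),\qquad S_0(s,x)=0.\label{Eq:Ends}
\end{align}

An \emph{identity test} checks all of them at a uniform point of $\F^M$. A \emph{weight test} picks $\beta\in\F^r$ and $h^1,\dots,h^r\in H$ uniformly and checks that $\Phi(\beta,h^1,\dots,h^r,0,0,0)=0$. By \emph{the tests} we mean $C$ identity tests and $t$ weight tests, all independent. They form a random system of homogeneous linear equations in the values of $\Phi$ on a list $Z$ of $O(m^9)$ points.

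\begin{lemma}\label{Lemma:Tests}
In a positive instance, some nonzero $\Phi$ of degree at most $\ell$ passes the tests with probability at least $2^{-4\Lambda/G-o(\Lambda)}$. In a negative instance, every nonzero $\Phi$ of degree at most $\ell$ passes them with probability at most $2^{-2\Lambda+o(\Lambda)}$.
\end{lemma}
\begin{proof}
In a positive instance, let $f$ be the multilinear extension of a nonzero codeword of relative weight at most $\omega$. Define the $S_i$ by the first equation in~\eqref{Eq:Ends} and by~\eqref{Eq:Sum}, and define $\Phi$ by~\eqref{Eq:Shape}. Then $S_0=\sum_h\tilde A(s,h)f(h)$ is multilinear in $s$ and vanishes on $H$, so it is zero. Thus all identities hold, and $\Phi$ has degree at most $\ell$. The weight tests are passed with probability at least $(1-\omega)^{rt}\ge4^{-\omega rt}=2^{-4\Lambda/G-o(\Lambda)}$.

Now consider a negative instance. Both sides of each identity have degree at most $2\ell$. So if one identity is false, $\Phi$ passes with probability at most $(2\ell/q)^C\le2^{-2\Lambda}$.

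If all of them hold, then $f$ is multilinear by~\eqref{Eq:Multilinear}. It is nonzero, since otherwise all $S_i$ and $\Phi$ would vanish. By~\eqref{Eq:Sum} and~\eqref{Eq:Ends}, the nonzero vector $f|_H$ satisfies the parity checks of $\calC$. Applying a suitable $\F_2$-linear map $\F\to\F_2$ to its entries gives a nonzero codeword, so $f|_H$ has relative weight at least $G\omega$. By~\eqref{Eq:Shape}, a weight test is passed with probability at most $(1-G\omega)^r+1/q\le2e^{-G\omega r}$. All $t$ of them are passed with probability at most $2^te^{-2\Lambda}$.
\end{proof}

\subsection{The curve construction.}

Fix distinct elements $\xi_0,\dots,\xi_\ell\in\F$. We make the following independent choices.
\begin{itemize}
\item The tests, with their list $Z$.
\item Uniform \emph{common points} $w_1,\dots,w_C\in\F^M$.
\item For each $c\in[C]$, uniform $b_c,v_c\in\F^M$ and $\nu_c\in\F$. We put $y_c=b_c+\nu_cv_c$, and $y_{c,i}=b_c+\xi_iv_c$ for $0\le i\le\ell$.
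\end{itemize}

Next we pass curves through lists of \emph{prescribed} points. For the \emph{main curve}, the list consists of $Z$, all $y_c$, and the common points. Each of the $C(\ell+2)$ points $y_c$ and $y_{c,i}$ has its own \emph{side curve}, whose list consists of this point and the common points.

A curve $\Gamma$ with $k$ prescribed points gets $2N_\Gamma$ \emph{queries}, where $N_\Gamma=\ell(k+C)$. They are split into a first and a second half of size $N_\Gamma$. The total number $K$ of queries satisfies $C\le K=O(m^{10})$, so $K=o(\Lambda)$.

Partition $\F$ into between $2K$ and $4K$ classes of equal size $\theta=q^{1-o(1)}$. Each query and each entry of each list gets a class of its own, and a \emph{parameter} chosen independently and uniformly from that class. In particular, the parameters are always distinct. Independently for each curve, we then choose $\Gamma\colon\F\to\F^M$ uniformly among the polynomial maps of degree less than $k+C$ that pass through the $k$ prescribed points at their parameters. If query $j$ belongs to $\Gamma$ and has parameter $\tau_j$, we put $z_j=\Gamma(\tau_j)$.

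Consider a family $(Q_\Gamma)$ of univariate polynomials with $\deg Q_\Gamma<N_\Gamma$. We say that $\Gamma$ \emph{assigns} to a prescribed point the value of $Q_\Gamma$ at the parameter of that point. The family is \emph{consistent} if the following holds.
\begin{enumerate}
\item[(i)] For each $c$, all curves assign the same value to $w_c$.
\item[(ii)] The values that the main curve assigns to $Z$ pass the tests.
\item[(iii)] For each $c$, the main curve and the side curve of $y_c$ both assign $R_c(\nu_c)$ to $y_c$. Here $R_c$ is the polynomial of degree at most $\ell$ whose value at $\xi_i$ is the value assigned to $y_{c,i}$ by its side curve.
\end{enumerate}
These conditions are linear. So the vectors $(Q_\Gamma(\tau_j))_{j\in[K]}$ of the consistent families form a subspace $V\subseteq\F^K$. A vector in $V$ is determined by its entries in the first halves, and also by its entries in the second halves.

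Finally, we choose $(\gamma_1,\dots,\gamma_K)$ uniformly from $V^\perp$ and output the tuple
\[ (u_1,\dots,u_K)\in\Omega^K,\qquad\text{where }u_j=(z_j,\gamma_j)\text{ and }\Omega=\F^M\times\F. \]

\subsection{Correctness.}

We first show that the points $z_j$ alone look uniform. The expectation of a single function always refers to the uniform distribution on its domain.

\begin{lemma}\label{Lemma:Zero}
For all $\bar g_1,\dots,\bar g_K\colon\F^M\to[-1,1]$, we have $|\E\prod_j\bar g_j(z_j)-\prod_j\E\bar g_j|\le2^{-2\Lambda}$.
\end{lemma}
\begin{proof}
Condition on the prescribed points and their parameters. The values of the curves at all other elements of $\F$ are then $C$-wise independent and uniform. Let $X_j$ be the average of $\bar g_j(\Gamma(\tau))-\E\bar g_j$ over the $\theta$ elements $\tau$ in the class of query $j$, where $\Gamma$ is the curve of this query. Then $|X_j|\le2$, and averaging over the $\tau_j$ gives
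\[ \E\prod_j\bar g_j(z_j)=\E\prod_j(\E\bar g_j+X_j). \]
In the expansion of $\E X_j^C$, only sequences in which no $\tau$ occurs exactly once contribute. There are at most $\theta^{C/2}(C/2)^C$ of them, so $\E X_j^C\le(C^2/\theta)^{C/2}$.

If $1\le|S|\le C$, then $\E\prod_{j\in S}X_j=0$. If $|S|>C$, we apply H\"older's inequality to $C$ of the factors, using that $C$ is even. This bounds the absolute value of the expectation by $2^{|S|}(C^2/\theta)^{C/2}$. The total error is at most $3^K(C^2/\theta)^{C/2}=q^{-C/2+o(C)}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{Lemma:Nonzero}
Consider a negative instance and arbitrary functions $T_j\colon\F^M\to\F$. Define each $Q_\Gamma$ by interpolating $Q_\Gamma(\tau_j)=T_j(z_j)$ over the first half of the queries of $\Gamma$. The probability that $(Q_\Gamma)$ is consistent and not all zero is at most $2^{-2\Lambda+o(\Lambda)}$. The same holds for the second halves.
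\end{lemma}
\begin{proof}
We use the following observation twice. Suppose that some prescribed points of $\Gamma$ are uniform, and independent of each other and of the remaining prescribed points. After averaging over them, $\Gamma$ is uniform among the maps of the allowed degree through the remaining prescribed points. Therefore the parameters of the averaged points are independent of $\Gamma$ and of the query parameters, and thus of the pair $(\Gamma,Q_\Gamma)$.

We exclude four events.

\emph{Event 1: some nonzero $Q_\Gamma$ assigns $0$ to all common points.} The polynomial has at most $K$ roots. By the observation, this event has probability at most $K(K/\theta)^C=q^{-C+o(C)}$.

For the other events, note that a side curve and all its parameters can be generated from its prescribed points and an independent random seed. Fix the common points and the seeds of all side curves. The value that the side curve of $y_c$ assigns to $y_c$ is now $Y_c(y_c)$ for a fixed function $Y_c\colon\F^M\to\F$. Likewise, $R_c$ depends only on $(b_c,v_c)$. Let $\calL_c$ be the list of Lemma~\ref{Lemma:List} for $Y_c$, and let $\calL=\bigcup_c\calL_c$. This list is now fixed, and $|\calL|\le Cq^{1/3}$. Write $\Gamma$ for the main curve, $Q$ for its polynomial, and $\sigma_c$ for the parameter of $y_c$ on it.

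\emph{Event 2: $R_c(\nu_c)=Y_c(y_c)\notin\calL(y_c)$ for at least $C/2$ indices $c$.} The triples $(b_c,v_c,\nu_c)$ are independent. By Lemma~\ref{Lemma:List}, the probability is at most $2^Cq^{-\kappa C/2}=2^{-2\Lambda+o(\Lambda)}$.

\emph{Event 3: $Q\ne\Phi\circ\Gamma$ for all $\Phi\in\calL$, but $Q(\sigma_c)\in\calL(\Gamma(\sigma_c))$ for at least $C/2$ indices $c$.} Under the first condition, at most $K|\calL|$ elements $\sigma\in\F$ satisfy $Q(\sigma)\in\calL(\Gamma(\sigma))$. The points $y_c$ are uniform and independent of each other and of the tests. So the observation applies to them, and the probability is at most $2^C(K|\calL|/\theta)^{C/2}=q^{-C/3+o(C)}$.

\emph{Event 4: some nonzero $\Phi\in\calL$ passes the tests.} The tests are independent of what we fixed. By Lemma~\ref{Lemma:Tests}, the probability is at most $|\calL|\,2^{-2\Lambda+o(\Lambda)}=2^{-2\Lambda+o(\Lambda)}$.

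Suppose that the family is consistent and not all zero, and that Events 1--3 do not occur. Some curve assigns a nonzero value to a common point, so $Q\ne0$ by (i). By (iii) and the absence of Event 2, we have $Q(\sigma_c)\in\calL(y_c)$ for at least $C/2$ indices. Since Event 3 does not occur, $Q=\Phi\circ\Gamma$ for some $\Phi\in\calL$. This $\Phi$ is nonzero, and it passes the tests by (ii). So Event 4 occurs.
\end{proof}

\begin{lemma}\label{Lemma:Tuples}
In a negative instance, all functions $g_1,\dots,g_K\colon\Omega\to[-1,1]$ satisfy
\[ \Big|\E\prod_jg_j(u_j)-\prod_j\E g_j\Big|\le2^{-\Lambda}. \]
In a positive instance, some $g\colon\Omega\to\{-1,1\}$ satisfies $\E\prod_jg(u_j)-(\E g)^K\ge2^{-5\Lambda/G}$.
\end{lemma}
\begin{proof}
Let $\chi(a)=(-1)^{\operatorname{Tr}a}$ be the canonical additive character of $\F$. Expand $g_j(z,\gamma)=\sum_{a\in\F}\hat g_j(z,a)\chi(a\gamma)$. By Parseval's identity, $\sum_a\hat g_j(z,a)^2\le1$. Averaging over $\gamma\in V^\perp$ gives
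\begin{equation}\label{Eq:Fourier}
\E_\gamma\prod_jg_j(z_j,\gamma_j)=\sum_{a\in V}\prod_j\hat g_j(z_j,a_j).
\end{equation}

Consider a negative instance. The function $\hat g_j(\cdot,0)$ has values in $[-1,1]$ and mean $\E g_j$. By Lemma~\ref{Lemma:Zero}, the expectation of the term $a=0$ is within $2^{-2\Lambda}$ of $\prod_j\E g_j$.

Let $J_1$ and $J_2$ be the sets of queries in first and in second halves. The other terms of~\eqref{Eq:Fourier} have total absolute value at most $(\Sigma_1+\Sigma_2)/2$, where
\[ \Sigma_i=\sum_{a\in V\setminus\{0\}}\ \prod_{j\in J_i}\hat g_j(z_j,a_j)^2. \]
Choose random values $T_j(z)$, independently for all $j$ and $z$, with $\Pr[T_j(z)=a]\ge\hat g_j(z,a)^2$. Distinct vectors in $V$ differ on $J_i$. Hence $\Sigma_i$ is at most the probability that $(T_j(z_j))_{j\in J_i}$ extends to a nonzero vector in $V$. This is the event of Lemma~\ref{Lemma:Nonzero}. Applying that lemma for each fixed choice of the $T_j$ gives $\E\Sigma_i\le2^{-2\Lambda+o(\Lambda)}$, which proves the first claim.

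In a positive instance, take $\Phi$ from Lemma~\ref{Lemma:Tests} and let $g(z,\gamma)=\chi(\gamma\Phi(z))$. Then~\eqref{Eq:Fourier} equals $1$ if $(\Phi(z_j))_j\in V$, and $0$ otherwise. The first case occurs whenever $\Phi$ passes the tests, because then the family $(\Phi\circ\Gamma)$ is consistent. So $\E\prod_jg(u_j)\ge2^{-4\Lambda/G-o(\Lambda)}$. On the other hand, $\E g=\Pr_z[\Phi(z)=0]\le\ell/q$, and so $(\E g)^K\le2^{-2\Lambda}$.
\end{proof}

\subsection{The overall construction.}

Let $W=|\Omega|$ and $d=KW$. As $\log W=O(m^{10})$, we have $d=2^{o(\Lambda)}$. We define a measure $\mu$ on $[0,1)^d$, whose coordinates form $K$ blocks indexed by $\Omega$. First draw $(u_1,\dots,u_K)$. Then, independently for each $j$, draw block $j$ uniformly from $[0,1)^\Omega$, conditioned on its largest entry being in position $u_j$.

\begin{lemma}\label{Lemma:Points}
In a negative instance, $D_\calB(\mu)\le2^{-\Lambda}$. In a positive instance, $D_{\calB_0}(\mu)\ge2^{-6\Lambda/G}$.
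\end{lemma}
\begin{proof}
For a box $B'\subseteq[0,1)^\Omega$, let $g_{B'}(u)$ be the probability that a uniform block lies in $B'$, given that its largest entry is in position $u$. Then $\E g_{B'}=\vol(B')$, and
\[ \Delta_\mu(B_1\times\dots\times B_K)=\E\prod_jg_{B_j}(u_j)-\prod_j\E g_{B_j}. \]
So the first claim follows from Lemma~\ref{Lemma:Tuples}.

For the second claim, take $g$ from the same lemma. It is not constant. Let $S$ be the smaller of its two level sets. Let $B'$ be the star whose sides have length $1-1/W$ in the positions of $S$, and length $1$ elsewhere. Put $x=(1-1/W)^{W/2}\in[1/2,e^{-1/2}]$.

The largest entry of a uniform block is independent of its position, so $g_{B'}=x^2$ on $S$. Outside $S$, the function takes a single value $y$, by symmetry. Its mean is $(1-1/W)^{|S|}\ge x$, so $y\ge x$ and $y-x^2>1/5$. It follows that $g=a+bg_{B'}$ with $|a|,|b|\le10$.

Multiplying out expresses $\E\prod_jg(u_j)-(\E g)^K$ as a linear combination of values of $\Delta_\mu$ on stars. The absolute values of the coefficients sum to at most $20^K=2^{o(\Lambda)}$.
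\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(c)]
Choose $G\ge4/\eps$, and draw $n=2^{\lceil2\Lambda\rceil}$ points from $\mu$. Then $d=n^{o(1)}$. By Lemmas~\ref{Lemma:Sampling} and~\ref{Lemma:Points}, with probability at least $0.99$ the star discrepancy is $\Omega(n^{-3/G})$ in a positive instance, and the box discrepancy is at most $n^{-1/2+o(1)}$ in a negative one. The reduction takes time $2^{O(m^{11})}$, which is quasi-polynomial in the length $2^m$ of the code.
\end{proof}

\section{Hardness from Constraint Systems}\label{Sec:Constraints}

\subsection{The idea.}

Each variable gets one coordinate, and the endpoints of the corresponding side of a box select its value. We perturb the uniform density so that $\Delta_\mu$ of a large box is proportional to the fraction of satisfied constraints. Every other box yields only an average of such fractions.

\subsection{The construction.}

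Consider a system of value $\val$ with $k\ge2$ variables over the alphabet $[m]$. Suppose that it has $T$ constraints, each on at most $r$ variables. Let $F(\alpha)$ be the fraction of the constraints satisfied by $\alpha\in[m]^k$. Put $d=k+1$, $J=2k^4m$, and $\eta=(2J)^{-r}$.

Let $\theta=0$ if $\calR=\calB_0$, and $\theta=1/2$ if $\calR=\calB$. Define $\psi\colon[0,1]\to\R^m$ by linear interpolation between the values
\[ \psi(j/J)=(j/J-\theta)\,\mathbf e_{1+(j\bmod m)},\qquad 0\le j\le J, \]
where $\mathbf e_1,\dots,\mathbf e_m$ are the unit vectors. The entries of $\psi(x)$ sum to $x-\theta$, and $\|\psi(x)\|_1\le1-\theta$. For $I=[a,b)$ we write $\psi(I)=\psi(b)-\psi(a)$. Let $\sigma$ be $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. The measure $\mu$ has the density
\[ 1+\eta\,\sigma(p_d)\sum_{\alpha\in[m]^k}F(\alpha)\prod_{i=1}^k\psi_{\alpha_i}'(p_i). \]

The entries of $\psi'$ sum to $1$. Hence the contribution of a single constraint to the sum depends only on the coordinates of its own variables. Also $\|\psi'\|_1\le2J$. So the density is an average of $T$ probability densities, each constant on the parts of a partition into at most $2J^r$ boxes. In other words, $\mu$ is an explicit mixture of uniform measures on at most $T'=2TJ^r$ boxes.

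\begin{lemma}\label{Lemma:Embedding}
We have $(1-k^{-3})\,\eta\val/2\le D_\calR(\mu)\le\eta\val/2$.
\end{lemma}
\begin{proof}
For $B=\prod I_i$,
\[ \Delta_\mu(B)=\eta\int_{I_d}\sigma\cdot\sum_\alpha F(\alpha)\prod_{i=1}^k\psi_{\alpha_i}(I_i). \]
Every side $I$ of a range in $\calR$ has $\|\psi(I)\|_1\le1$. For stars this is because $\psi(0)=0$, and for boxes because $\|\psi\|_1\le1/2$. This gives the upper bound.

For the lower bound, take an optimal assignment $\alpha$ and $I_d=[0,1/2)$. Let $I_i$ end at the last grid point $j/J$ that belongs to $\mathbf e_{\alpha_i}$. Let it start at $0$ in the case of stars, and at the first such grid point in the case of boxes. Then $\psi(I_i)=|I_i|\,\mathbf e_{\alpha_i}$ and $|I_i|\ge1-2m/J=1-k^{-4}$.
\end{proof}

\begin{lemma}\label{Lemma:Reduction}
Distinguishing $\val=1$ from $\val\le\delta$ reduces to approximating $D_\calR$ in dimension $d=k+1$ within any factor less than $(1-3k^{-3})/\delta$. The reduction can be made randomized with running time $(TJ^r/\delta)^{O(1)}$, or deterministic with running time $d^{O(d)}(TJ^r/\delta)^{O(1)}$.
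\end{lemma}
\begin{proof}
By Lemma~\ref{Lemma:Embedding}, it suffices to find a point set that approximates $\mu$ on all boxes within $\xi=\eta\delta k^{-3}/2$. Lemma~\ref{Lemma:Sampling} gives the randomized version.

For the deterministic one, consider a box of weight $w$ in the mixture. We place into it a scaled copy of the first $\lfloor wn\rfloor$ points of the Halton sequence. The at most $T'$ points that are still missing are placed arbitrarily. The first $n'\le n$ Halton points have counting error $(d\log n)^{O(d)}$ in every star~\cite[Theorem~3.6]{Nie92}, and hence in every box. So the total error is at most $T'(d\log n)^{O(d)}/n\le T'd^{O(d)}/\sqrt n$, and $n=d^{O(d)}(T'/\xi)^2$ points suffice.
\end{proof}

The \emph{$t$-th power} of a system has the same variables, and its constraints are the conjunctions of all $t$-tuples of constraints. Its value is $\val^t$.

\begin{proof}[Proof of Theorem~\ref{Thm:Further}]
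(a) By~\cite{DFK11}, for every $\beta>0$ it is NP-hard to distinguish value $1$ from value at most $2^{-(\log N)^{1-\beta}}$, for systems of size $\poly(N)$ with $r=O(1)$. Take $\beta<\eps$. The randomized reduction runs in polynomial time and gives $n\le\poly(N)$.

(b) Suppose that the algorithm takes time $2^{d^c}$ times a polynomial, where $c\ge1$. By~\cite{Din07}, a formula of size $N$ can be transformed in polynomial time into a 3-CNF formula of size $N'=N(\log N)^{O(1)}$. The new formula has value $1$ if the old one is satisfiable, and value at most $1-\gamma$ otherwise, for a constant $\gamma>0$.

Group its variables into $k=\lceil N^{1/(2c)}\rceil$ blocks of nearly equal size, and regard each block as one variable. Then $\log m=O(N'/k)$. Take the $t$-th power with $t=\lceil k^{1-\eps/2}\rceil$, so that $r=3t$ and $\delta=(1-\gamma)^t$. For large $N$ we have $2^{d^{1-\eps}}<1/(2\delta)$. The deterministic reduction and the algorithm together take time $2^{O(X)}$, where
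\[ X=t(N'/k+\log N)+d\log d+d^c\le N^{1-\eps/(4c)+o(1)}. \]

(c) An instance of $k$-\textsc{Clique} is a system with $k$ variables and $\binom k2$ constraints on pairs. If there is no $k$-clique, its value is at most $\delta=1-2k^{-2}$. For $k\ge3$ we have $(1-3k^{-3})/\delta>1+k^{-2}$, so the deterministic reduction applies. It runs in fpt time.

(d) Apply the deterministic reduction to a sufficiently large constant power of the system in PIH.
\end{proof}

\section{Conclusion}

The best factor within which the star and the box discrepancy can be approximated in polynomial time is $n^{1/2}$, up to an arbitrarily small change in the exponent. This holds as soon as either W[1] has no randomized fpt algorithms or $\mathrm{NP}\not\subseteq\mathrm{BPQP}$. In terms of the dimension, the factor $(1+\eps)^d$ is always available.

Three questions remain open. First, we have not proved that the factor $n^{1/2-\eps}$ is NP-hard under polynomial-time reductions, for which we only reach $2^{(\log n)^{1-\eps}}$. Second, the reductions for Theorem~\ref{Thm:Main} and Theorem~\ref{Thm:Further}(a) are randomized. Removing the randomness from our approach would require explicit high-dimensional point sets of polynomial size with polynomially small discrepancy. Third, we exclude constant factors in fpt time only under PIH, and it would be interesting to do so assuming just $\mathrm{FPT}\ne\mathrm{W[1]}$.

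\begin{thebibliography}{GKWW12}

\bibitem[AK14]{AK14}
Per Austrin and Subhash Khot.
\newblock A simple deterministic reduction for the gap minimum distance of code problem.
\newblock {\em IEEE Trans. Inform. Theory}, 60(10):6636--6645, 2014.

\bibitem[BBE$^+$21]{BBE21}
Arnab Bhattacharyya, \'Edouard Bonnet, L\'aszl\'o Egri, Suprovat Ghoshal, Karthik C.~S., Bingkai Lin, Pasin Manurangsi, and D\'aniel Marx.
\newblock Parameterized intractability of even set and shortest vector problem.
\newblock {\em J. ACM}, 68(3), 2021.

\bibitem[BF90]{BF90}
Donald Beaver and Joan Feigenbaum.
\newblock Hiding instances in multioracle queries.
\newblock In {\em Proc. STACS}, 1990.

\bibitem[DEM96]{DEM96}
David~P. Dobkin, David Eppstein, and Don~P. Mitchell.
\newblock Computing the discrepancy with applications to supersampling patterns.
\newblock {\em ACM Trans. Graph.}, 15(4):354--376, 1996.

\bibitem[DFK$^+$11]{DFK11}
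Irit Dinur, Eldar Fischer, Guy Kindler, Ran Raz, and Shmuel Safra.
\newblock PCP characterizations of NP: toward a polynomially-small error-probability.
\newblock {\em Comput. Complexity}, 20(3):413--504, 2011.

\bibitem[DGW14]{DGW14}
Carola Doerr, Michael Gnewuch, and Magnus Wahlstr\"om.
\newblock Calculation of discrepancy measures and applications.
\newblock In {\em A Panorama of Discrepancy Theory}. Springer, 2014. arXiv:1405.1653.

\bibitem[Dic26]{Dic26}
Josef Dick.
\newblock Optimal polynomial tractability exponents for the inverse star discrepancy.
\newblock arXiv:2607.23571, 2026.

\bibitem[Din07]{Din07}
Irit Dinur.
\newblock The PCP theorem by gap amplification.
\newblock {\em J. ACM}, 54(3), 2007.

\bibitem[EGL$^+$98]{EGL98}
Guy Even, Oded Goldreich, Michael Luby, Noam Nisan, and Boban Veli\v{c}kovi\'c.
\newblock Efficient approximation of product distributions.
\newblock {\em Random Structures Algorithms}, 13(1):1--16, 1998.

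\bibitem[FG06]{FG06}
J\"org Flum and Martin Grohe.
\newblock {\em Parameterized Complexity Theory}.
\newblock Springer, 2006.

\bibitem[GKWW12]{GKWW12}
Panos Giannopoulos, Christian Knauer, Magnus Wahlstr\"om, and Daniel Werner.
\newblock Hardness of discrepancy computation and $\eps$-net verification in high dimension.
\newblock {\em J. Complexity}, 28(2):162--176, 2012. arXiv:1103.4503.

\bibitem[GSW09]{GSW09}
Michael Gnewuch, Anand Srivastav, and Carola Winzen.
\newblock Finding optimal volume subintervals with $k$ points and calculating the star discrepancy are NP-hard problems.
\newblock {\em J. Complexity}, 25(2):115--127, 2009.

\bibitem[GWW12]{GWW12}
Michael Gnewuch, Magnus Wahlstr\"om, and Carola Winzen.
\newblock A new randomized algorithm to approximate the star discrepancy based on threshold accepting.
\newblock {\em SIAM J. Numer. Anal.}, 50(2), 2012. arXiv:1103.2102.

\bibitem[Hin04]{Hin04}
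Aicke Hinrichs.
\newblock Covering numbers, Vapnik-\v{C}ervonenkis classes and bounds for the star-discrepancy.
\newblock {\em J. Complexity}, 20(4):477--483, 2004.

\bibitem[HKSS24]{HKSS24}
Prahladh Harsha, Mrinal Kumar, Ramprasad Saptharishi, and Madhu Sudan.
\newblock An improved line-point low-degree test.
\newblock In {\em Proc. FOCS}, 2024. arXiv:2311.12752.

\bibitem[HLLO26]{HLLO26}
Shuichi Hirahara, Bingkai Lin, Yuwei Liu, and Kazuki Ogitsuka.
\newblock Deterministic parameterized inapproximability of the shortest vector and minimum distance problems.
\newblock arXiv:2611.26273, 2026.

\bibitem[HS26]{HS26}
Isaac~M. Hair and Amit Sahai.
\newblock Deterministic hardness of approximation for SVP in all finite $\ell_p$ norms.
\newblock arXiv:2604.01451, 2026.

\bibitem[Kho06]{Kho06}
Subhash Khot.
\newblock Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique.
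\newblock {\em SIAM J. Comput.}, 36(4):1025--1071, 2006.

\bibitem[KS16]{KS16}
Subhash Khot and Rishi Saket.
\newblock Hardness of bipartite expansion.
\newblock In {\em Proc. ESA}, 2016.

\bibitem[LFKN92]{LFKN92}
Carsten Lund, Lance Fortnow, Howard Karloff, and Noam Nisan.
\newblock Algebraic methods for interactive proof systems.
\newblock {\em J. ACM}, 39(4):859--868, 1992.

\bibitem[LRSZ20]{LRSZ20}
Daniel Lokshtanov, M.~S. Ramanujan, Saket Saurabh, and Meirav Zehavi.
\newblock Parameterized complexity and approximability of directed odd cycle transversal.
\newblock In {\em Proc. SODA}, 2020.

\bibitem[MIT26]{MIT26}
MIT Hardness Group, Josh Brunner, Erik~D. Demaine, Fabian Frei, Timothy Gomez, Markus Hecher, Jeffery Li, and Jayson Lynch.
\newblock ETH is dead, long live SH.
\newblock arXiv:2611.02650, 2026.

\bibitem[Nie92]{Nie92}
Harald Niederreiter.
\newblock {\em Random Number Generation and Quasi-Monte Carlo Methods}.
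\newblock SIAM, 1992.

\bibitem[Thi01]{Thi01}
Eric Thi\'emard.
\newblock An algorithm to compute bounds for the star discrepancy.
\newblock {\em J. Complexity}, 17(4):850--880, 2001.

\bibitem[VC71]{VC71}
Vladimir~N. Vapnik and Alexey~Ya. Chervonenkis.
\newblock On the uniform convergence of relative frequencies of events to their probabilities.
\newblock {\em Theory Probab. Appl.}, 16(2):264--280, 1971.

\end{thebibliography}

\end{document}
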